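\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}(2,\Z)}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Leading terms of modular forms for the $A_1$-tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Igusa's description of the Siegel modular forms of genus two is the first case of a theorem of Woitalla, which gives generators for the modular forms on the commutator subgroup of $\operatorname{O}(2U\perp mA_1(-1))^+$ for $m\le 4$. We give a short proof of this theorem. Counting the zeros of a theta function in one variable shows that the lexicographically leading term of a modular form is the leading term of a polynomial in the generators. This treats all characters at once. Apart from the arithmetic lifting, which is needed to define the generators, we use only classical facts on elliptic functions, elliptic modular forms and Jacobi forms.
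\end{abstract}

\section{Introduction}

Let $m\in\{1,2,3,4\}$, and let $mA_1$ be $\Z^m$ with basis $\varepsilon_1,\dots,\varepsilon_m$ and norm $(x,x)=2\sum x_j^2$. With two hyperbolic planes $U,U_1$ we form the lattice
\[L_2=U\perp U_1\perp mA_1(-1)\]
of signature $(2,m+2)$. We write $\mathcal{D}^\bullet$ for one of the two components of
\[\{\mathcal{Z}\in L_2\otimes\C\mid(\mathcal{Z},\mathcal{Z})=0,\ (\mathcal{Z},\overline{\mathcal{Z}})>0\}\]
and $\Gamma_m=\operatorname{O}(L_2)^+$ for the group of isometries of $L_2$ preserving it. Its commutator subgroup is $\Gamma_m'$, and $\widetilde\Gamma_m$ is the kernel of its action on $L_2^\vee/L_2$.

\begin{definition}
A holomorphic function $F$ on $\mathcal{D}^\bullet$ which is homogeneous of degree $-k$ is a \emph{modular form} of weight $k$ for $\Gamma\le\Gamma_m$ with character $\lambda$ if $F\circ g=\lambda(g)F$ for all $g\in\Gamma$. The forms with trivial character span a graded ring $\A(\Gamma)$.
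\end{definition}

The ring $\A(\Gamma_m')$ contains the modular forms for all characters of $\Gamma_m$. For $m=1$ it was determined by Igusa \cite{Ig}, for $m=2$ by Freitag, Dern and Krieg, and for $m=3$ by Kl\"ocker, while Krieg found $\A(\Gamma_4)$; see \cite{Wo} for references. Two uniform approaches are known.
\begin{enumerate}[(i)]
\item Woitalla \cite{Wo} starts from Igusa's theorem and ascends the tower by dividing by reflective modular forms. He needs the character group of $\Gamma_m$ and the exact divisors of three families of forms. One family comes from \cite{G1}, and another from Borcherds' function $\Phi_{12}$.
\item Wang and Williams \cite{WW} determine $\A(\Gamma_m)$ by combining a method of Aoki \cite{Ao} with Wirthm\"uller's structure theorem for weak Jacobi forms \cite{Wi}. To reach $\A(\Gamma_m')$ one then divides by forms with known divisors. These are either the forms in (i) or the factors of the Jacobian supplied by Wang \cite[Theorem 3.5]{Wa}, whose proof rests on the Baily--Borel compactification and on Gottschling's smoothness criterion.
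\end{enumerate}
The proof below uses neither Igusa's nor Wirthm\"uller's theorem, and it needs no Borcherds product, no compactification and no list of characters. The divisor of a modular form is never determined. Even Koecher's principle and the finite dimension of the spaces of modular forms come out of the argument.

Section 2 constructs all generators but one from arithmetic liftings and records their leading terms. Section 3 bounds the leading term of an arbitrary form and deduces a division statement. That statement produces the last generator and then proves the theorem, which is \cite[Theorem 1.2]{Wo} together with the module structure.

\begin{theorem}\label{main}
For $m\in\{1,2,3,4\}$, row $m$ of the following table generates $\A(\Gamma_m')$. Subscripts are weights.
\[\begin{array}{c|c|c|l}
m&\textnormal{bm type}&\textnormal{Eisenstein type}&\textnormal{theta type}\\\hline
1&H_{30}&\E_4,\ \E_6&F_{12},\ \chi_5\\
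2&H_{30}&\E_4,\ \E_6&F_{12},\ F_{10},\ \chi_4,\ \Delta_{10}\\
3&H_{30}&\E_4,\ \E_6&F_{12},\ F_{10},\ F_8,\ \chi_3,\ \Delta_{18}\\
4&H_{30}&\E_4,\ \E_6&F_{12},\ F_{10},\ F_8,\ F_6,\ \chi_2,\ \Delta_{24}
\end{array}\]
More precisely, write $\chi,\Delta,H$ without subscripts. Then
\[\A(\Gamma_m)=\C[\E_4,\E_6,\chi^2,F_{14-2m},\dots,F_{12}]\]
is a polynomial ring in $m+3$ variables, and $\A(\Gamma_m')$ is a free module over it with basis $\chi^\alpha\Delta^\beta H^\gamma$, where $\alpha,\beta,\gamma\in\{0,1\}$, and $\beta=0$ if $m=1$.
\end{theorem}

The forms in the table are constructed below, and Remark \ref{compare} compares them with those of \cite{Wo}.

Several ideas come from earlier work. The removal of leading Fourier--Jacobi coefficients, using the symmetry $\tau\leftrightarrow\omega$, is due to Aoki \cite{Ao} and to Wang and Williams \cite{WW}; these are the closest predecessors of our proof. The passage from a Jacobi form to its first Taylor coefficient is in \cite{EZ}. The Jacobian of modular forms is due to Aoki and Ibukiyama \cite{AI}, and its description on the cone follows Vinberg, see \cite[Theorem 2.5]{Wa}. The Jacobi forms that we lift are those of \cite{G1,Wo}. What we add is a monomial order which reduces all characters to a single lemma, and constructions of $\Delta$ and $H$ which need no information on divisors.

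\section{Jacobi forms}

Put $e(x)=\exp(2\pi ix)$, and $z^2=z_1^2+\dots+z_m^2$ for $z\in\C^m$. The points of $\mathcal{D}^\bullet$ are
\[\mathcal{Z}=u\cdot(z^2-\tau\omega,\ \omega,\ z,\ \tau,\ 1),\qquad u\in\C^\times,\quad\operatorname{Im}\tau>0,\quad\operatorname{Im}\tau\operatorname{Im}\omega>(\operatorname{Im}z)^2.\]
We regard a modular form as a function of $(\tau,z,\omega)$ by setting $u=1$, and we write $q^n=e(n\tau)$ and $\xi^t=e(t\omega)$. The group $\Gamma_m$ contains the group $\mathcal{S}_m$ permuting the $z_j$, and the following maps, which fix $u$ and all coordinates not shown:
\begin{gather*}
s:z_m\mapsto-z_m,\qquad\rho:z_1\leftrightarrow z_2\ \ (m\ge2),\qquad\iota:\tau\leftrightarrow\omega,\\
T:\tau\mapsto\tau+1,\qquad T':\omega\mapsto\omega+1,\qquad X:z_m\mapsto z_m+1,\\
Y:(z_m,\omega)\mapsto(z_m+\tau,\ \omega+2z_m+\tau).
\end{gather*}
The maps $s,\rho,\iota$ are reflections, and $s,\iota\in\widetilde\Gamma_m$. Moreover $\SL$ embeds in $\Gamma_m$, with $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acting by
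\[(u;\tau,z,\omega)\mapsto\Big((c\tau+d)u;\ \frac{a\tau+b}{c\tau+d},\ \frac{z}{c\tau+d},\ \omega-\frac{cz^2}{c\tau+d}\Big).\]

\begin{lemma}\label{group}
\begin{enumerate}[(a)]
\item Modulo $\Gamma_m'$ we have $T\equiv T'\equiv X\equiv Y\equiv\iota s$.
\item $\Gamma_m=\widetilde\Gamma_m\mathcal{S}_m$. In particular, a common eigenfunction of $\widetilde\Gamma_m$ and $\mathcal{S}_m$ is $\Gamma_m'$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The maps $\iota$ and $Ys$ fix $z_1,\dots,z_{m-1}$ and act as two transpositions on the coordinates $\tau$, $\omega$, $\tau-2z_m+\omega$. So they are conjugate, whence $Y\equiv\iota s$ and $Y^2\equiv1$. The rest follows from
\[SY=XS,\qquad YTY^{-1}=TXT',\qquad T=\iota T'\iota,\qquad\text{where }S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right).\]

(b) A class in $L_2^\vee/L_2=(\frac12\Z/\Z)^m$ with $w$ nonzero entries has norm $-w/2$ modulo $2$. As $w\le4$, the classes of norm $-1/2$ are the generators $\varepsilon_j/2$. Hence $\Gamma_m$ permutes these.
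\end{proof}

Let $\alpha\in\N_0$ and $\beta,\gamma\in\{0,1\}$. If $m=1$, we always take $\beta=0$ and omit $\rho$. Define
\[\A^{\alpha,\beta,\gamma}=\{F\in\A(\Gamma_m')\mid F\circ s=(-1)^\alpha F,\ F\circ\rho=(-1)^\beta F,\ F\circ\iota=(-1)^\gamma F,\ z_1^\alpha\text{ divides }F\}.\]
The sign change of any $z_j$ is conjugate to $s$, and any transposition is conjugate to $\rho$, so these act on $F$ by $(-1)^\alpha$ and $(-1)^\beta$. In particular the divisibility is automatic for $\alpha\le1$. Since $s,\rho,\iota$ act on $\A(\Gamma_m')$ as commuting involutions,
\begin{equation}\label{decomp}
\A(\Gamma_m')=\bigoplus_{\alpha,\beta,\gamma\in\{0,1\}}\A^{\alpha,\beta,\gamma}.
\end{equation}

Let $\eta$ be Dedekind's function and $\mathbb{H}$ the upper half-plane. We denote by $v$ the character of $\eta^{12}$ on $\SL$, so that $v(T)=-1$.

\begin{definition}
Let $k\in\Z$ and $t\in\frac12\Z$. A holomorphic function $\varphi$ on $\mathbb{H}\times\C^m$ is a \emph{holomorphic Jacobi form} of weight $k$ and index $t$ if, for all $A\in\SL$ and all $j$,
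\begin{gather}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big)=v(A)^{2t}(c\tau+d)^k\,e\Big(\frac{tcz^2}{c\tau+d}\Big)\varphi(\tau,z),\label{J1}\\
\varphi(\tau,z+\varepsilon_j)=(-1)^{2t}\varphi(\tau,z),\qquad\varphi(\tau,z+\tau\varepsilon_j)=(-1)^{2t}e(-t\tau-2tz_j)\varphi(\tau,z),\label{J2}
\end{gather}
and its expansion $\sum c(n,l)q^ne(l\cdot z)$ is supported on $n\ge0$, $4nt\ge l^2$.
\end{definition}

\begin{ex}[Theta type]\label{theta}
Let $\vartheta(\tau,z)=\sum_{n\in\Z}\left(\frac{-4}{n}\right)q^{n^2/8}e(nz/2)$ for $z\in\C$, and put
\[\theta=\vartheta/(2\pi i\eta^3)=z+O(z^3).\]
This odd function satisfies \eqref{J2} in one variable with $t=1/2$, and it vanishes exactly on $\Z\tau+\Z$. The product
\[\psi=\eta^{12}\prod_{j=1}^m\theta(\tau,z_j)\]
is a constant multiple of $\eta^{12-3m}\prod\vartheta(\tau,z_j)$. Since $m\le4$, it is a holomorphic Jacobi form of weight $6-m$ and index $1/2$.

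Let $\wp$ be the Weierstrass function. Then $\theta^2$ and $\theta^2\wp=1+O(z^2)$ are constant multiples of the weak Jacobi forms $\phi_{-2,1}$ and $\phi_{0,1}$ of \cite[\S9]{EZ}, whose coefficients are supported on $4n-l^2\ge-1$. For $I\subseteq\{1,\dots,m\}$ put
\[\varphi_I=\eta^{24}\prod_{j=1}^m\theta(\tau,z_j)^2\prod_{j\notin I}\wp(\tau,z_j).\]
Its coefficients are supported on $4n-l^2\ge4-m\ge0$. So $\varphi_I$ is a holomorphic Jacobi form of weight $12-2|I|$ and index $1$.
\end{ex}

\begin{ex}[Eisenstein type]\label{eis}
Realize the lattice $E_8$ as $D_8\cup(D_8+\frac12(-1,1,\dots,1))$ in $\mathbb{R}^8$ with standard basis $b_i$. It is stable under permutations of the $b_i$. With the orthogonal roots $r_j=b_{2j-1}-b_{2j}$ put
\[\epsilon_4=\sum_{x\in E_8}q^{(x,x)/2}e\Big(\sum_{j=1}^m(x,r_j)z_j\Big),\qquad
\epsilon_6=\Big(\frac1{2\pi i}\partial_\tau+\frac1{16\pi^2}\sum_{j=1}^m\partial_{z_j}^2-\frac{8-m}{24}E_2\Big)\epsilon_4.\]
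Here and below $E_2,E_4,E_6$ are the elliptic Eisenstein series with constant term $1$. The operator is the modular heat operator of \cite{CK}; it acts as the Serre derivative on the components, of weight $4-m/2$, in the theta decomposition. Thus $\epsilon_4,\epsilon_6$ are holomorphic Jacobi forms of index $1$ and weights $4,6$. Their constant terms $1$ and $-(8-m)/24$ are nonzero. Both are $\mathcal{S}_m$-invariant, because the $r_j$ can be permuted by permuting pairs of coordinates.
\end{ex}

The next theorem is the only result on orthogonal modular forms that we quote. See \cite[Theorem 3.1]{G} for index $1$, and \cite[Theorem 2.2 and Example 2.4]{CG} for index $1/2$.

\begin{theorem}[Gritsenko, Cl\'ery--Gritsenko]\label{lift}
Let $\varphi$ be a holomorphic Jacobi form of weight $k$ and index $t$, where either $t=1$ and $k\ge4$ is even, or $t=1/2$ and $k\ge2$. Put
\[\Lift(\varphi)=-\frac{B_k}{2k}c(0,0)E_k(\tau)+\sum_NN^{k-1}\xi^{Nt}\sum_{ad=N}\ \sum_{b\bmod d}d^{-k}\varphi\Big(\frac{a\tau+b/t}{d},az\Big),\]
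where $B_k$ is the Bernoulli number and $N,a,d$ are positive integers. If $t=1/2$, then $N$ is odd and the first term is absent. Then $\Lift(\varphi)$ is a modular form of weight $k$ for $\widetilde\Gamma_m$. Its character is trivial for $t=1$ and quadratic for $t=1/2$.
\end{theorem}

\begin{definition}
Let $F\ne0$ have an expansion
\[F=\sum_{t\in\frac12\N_0}\ \sum_{a\in\N_0^m}f_{t,a}(\tau)\,\xi^tz^a,\qquad z^a=z_1^{a_1}\cdots z_m^{a_m}.\]
Order the monomials $\xi^tz^a$ lexicographically by $(t,a_1,\dots,a_m)$. The \emph{leading term} $\lt(F)$ is the nonzero term $f_{t,a}(\tau)\xi^tz^a$ with the smallest monomial. For this term we put $|a|=\sum a_j$ and define the \emph{gap vector}
\[\delta(F)=(a_1,\ a_2-a_1,\ \dots,\ a_m-a_{m-1},\ 2t-a_m)\in\Z^{m+1}.\]
\end{definition}

Leading terms multiply and gap vectors add. The gap vector determines the leading monomial.

For $k=4,6$ let $\E_k$ be $\Lift(\epsilon_k)$, scaled to have constant term $1$. Put $P_I=\Lift(\varphi_I)$ and
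\[\chi=\Lift(\psi),\qquad F_{12-2n}=\sum_{|I|=n}P_I\quad(0\le n<m),\qquad\Delta=\sum_{g\in\mathcal{S}_m}\sgn(g)\prod_{j=2}^mP_{g\{j,\dots,m\}}.\]
Thus $\Delta=1$ for $m=1$, and $\Delta$ has weight $(m-1)(12-m)=10,18,24$ for $m=2,3,4$. We abbreviate
\[(\Psi_1,\Psi_2,\dots,\Psi_{m+1})=(\chi^2,F_{14-2m},\dots,F_{12}),\qquad R=\C[\E_4,\E_6,\Psi_1,\dots,\Psi_{m+1}].\]

\begin{prop}\label{gens}
We have $R\subseteq\A(\Gamma_m)$, $\chi\in\A^{1,0,0}$, and $\Delta\in\A^{0,1,0}$ if $m\ge2$. The leading terms and gap vectors are as follows, where $\mathbf{e}_j$ is the $j$-th unit vector.
\[\begin{array}{c|l|l}
&\lt&\delta\\\hline
\E_k&E_k&0\\
\Psi_j&\eta^{24}\,\xi\prod_{i\ge j}z_i^2&2\mathbf{e}_j\\
\chi&\eta^{12}\,\xi^{1/2}z_1\cdots z_m&(1,0,\dots,0)\\
\Delta&\eta^{24(m-1)}\xi^{m-1}\prod_iz_i^{2i-2}&(0,2,\dots,2,0)
\end{array}\]
Moreover $\lt(P_I)=\eta^{24}\xi\prod_{i\in I}z_i^2$, and $z_i^2$ divides $P_I$ for $i\in I$.
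\end{prop}

\begin{proof}
By its formula, the lifting commutes with permutations and sign changes of the $z_j$, and it preserves divisibility by $z_i^2$. Hence $\mathcal{S}_m$ permutes the $P_I$, fixes $\E_k$, $F_k$ and $\chi$, and acts on $\Delta$ by the sign. Also $\chi\circ s=-\chi$. Theorem \ref{lift} and Lemma \ref{group}(b) give the assertions on modularity, except for $\chi\circ\iota=\chi$. This follows from $\chi\circ T'=-\chi$ and $T'\equiv\iota s$.

The lifts $\chi$ and $P_I$ begin with $\psi\xi^{1/2}$ and $\varphi_I\xi$, which gives their leading terms. In the sums defining $F_k$ and $\Delta$ the summands have distinct leading monomials, and the smallest is the one with increasing exponents.
\end{proof}

\section{Rings of Modular Forms}

We first show that no leading terms occur beyond those suggested by Proposition \ref{gens} and one further form. We write $M_k$ for the space of elliptic modular forms of weight $k$ for $\SL$, so that $\bigoplus M_k=\C[E_4,E_6]$.

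\begin{lemma}\label{key}
Every nonzero $F\in\A^{\alpha,\beta,\gamma}$ of weight $k$ has a leading term $f(\tau)\xi^tz^a$, and
\begin{enumerate}[(i)]
\item $\delta(F)\in(\alpha,2\beta,\dots,2\beta,3\gamma)+2\N_0^{m+1}$,
\item $f\in\eta^{24(t+\gamma)}M_{k+|a|-12(t+\gamma)}$.
\end{enumerate}
Only finitely many leading monomials occur in weight $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{group}(a), each of $T,T',X,Y$ multiplies $F$ by $(-1)^{\alpha+\gamma}$. The group $\SL$ is generated by conjugates of $T$, so it acts on $F$ by $v^{\alpha+\gamma}$. Hence
\[F=\sum_{t}\varphi_t(\tau,z)\xi^t,\qquad t\in\tfrac12\Z,\quad2t\equiv\alpha+\gamma\bmod2,\]
where each $\varphi_t$ is holomorphic on $\mathbb{H}\times\C^m$ and satisfies \eqref{J1}, and \eqref{J2} for $j=m$.

Suppose that $\varphi_t\ne0$, and let $f(\tau)z^a$ be the first term of its Taylor series in the lexicographic order. Fix $\tau$ with $f(\tau)\ne0$, and let
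\[h(z_m)=f(\tau)z_m^{a_m}+\cdots\]
be the coefficient of $z_1^{a_1}\cdots z_{m-1}^{a_{m-1}}$ in $\varphi_t$. By \eqref{J2}, $h/\theta^{2t}$ is a nonzero elliptic function. It is holomorphic outside $\Z\tau+\Z$ and has order $a_m-2t$ at the origin. A nonzero elliptic function without poles has no zeros, and no elliptic function has just one simple pole. Therefore
\begin{equation}\label{gap}
2t-a_m\in\{0,2,3,4,\dots\}.
\end{equation}
In particular $t\ge0$, so $F$ has a leading term. From now on let $t$ be minimal with $\varphi_t\neq0$.

(i) The sign changes give $a_j\equiv\alpha\bmod2$ for all $j$, and $a_1\ge\alpha$ by definition. The set of monomials occurring in $\varphi_t$ is stable under $\mathcal{S}_m$, so its smallest element satisfies $a_1\le\dots\le a_m$. If $\beta=1$, then $\varphi_t$ is alternating and the $a_j$ are distinct. Finally $2t-a_m\equiv\gamma\bmod2$, so $2t-a_m\ge3\gamma$ by \eqref{gap}.

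(ii) Comparing the coefficients of $z^a$ in \eqref{J1} shows that $f$ transforms with weight $k+|a|$ and character $v^{2t}$. Write $\varphi_t=\sum_{n\in t+\Z}c_{n,t}(z)q^n$, and likewise for the other coefficients of $F$. The action of $\iota$ gives $c_{n,t}=(-1)^\gamma c_{t,n}$. This vanishes for $n<t$ by the minimality of $t$, and also for $n=t$ if $\gamma=1$. So $f=O(q^{t+\gamma})$, and we may divide by $\eta^{24(t+\gamma)}$, which has character $v^{2t}$ and no zeros in $\mathbb{H}$.

By (i) we have $a_j\le2t$. Then (ii) gives $k\ge12t-|a|\ge(12-2m)t\ge4t$, which leaves finitely many pairs $(t,a)$.
\end{proof}

We can now argue as in the proof of the fundamental theorem on symmetric polynomials.

\begin{prop}\label{divide}
Suppose that a homogeneous form $B\in\A^{\alpha,\beta,\gamma}$ satisfies
\[\lt(B)=\lt(\chi)^\alpha\,\lt(\Delta)^\beta\,(\eta^{60}\xi^{3/2})^\gamma.\]
Then $\A^{\alpha,\beta,\gamma}=BR$. In particular $\A^{\alpha,\beta,0}=\chi^\alpha\Delta^\beta R$ for all $\alpha\in\N_0$.
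\end{prop}

\begin{proof}
Clearly $BR\subseteq\A^{\alpha,\beta,\gamma}$. Let $F\in\A^{\alpha,\beta,\gamma}$ be nonzero of weight $k$, with $\lt(F)=f\xi^tz^a$. We have $\delta(B)=(\alpha,2\beta,\dots,2\beta,3\gamma)$. So by Lemma \ref{key}(i) there is $n\in\N_0^{m+1}$ with $\delta(F)=\delta(B)+2n$. By Proposition \ref{gens},
\[W=B\,\Psi_1^{n_1}\cdots\Psi_{m+1}^{n_{m+1}}\]
has the same leading monomial as $F$. Its leading coefficient is $\eta^{24(t+\gamma)}$, and hence its weight is $12(t+\gamma)-|a|$. By Lemma \ref{key}(ii), $f=\eta^{24(t+\gamma)}p(E_4,E_6)$ for a polynomial $p$ of weight $k+|a|-12(t+\gamma)$. Therefore
\[F-p(\E_4,\E_6)\,W\in\A^{\alpha,\beta,\gamma}\]
has weight $k$, and it is zero or has a larger leading monomial than $F$. Only finitely many leading monomials occur in weight $k$, so repeating this step ends with zero.
\end{proof}

It remains to find a form $B$ for $\gamma=1$. The case $\gamma=0$ of Proposition \ref{divide} provides it.

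\begin{prop}\label{H}
There is a form $H\in\A^{0,0,1}$ of weight $30$ with $\lt(H)=\eta^{60}\xi^{3/2}$.
\end{prop}

\begin{proof}
Put $Q_j=P_{\{1,\dots,m\}\setminus\{j\}}$, a form of weight $14-2m$. On $\mathcal{D}^\bullet$ consider the volume form
\[\Omega=u^{m+1}\,du\wedge d\tau\wedge d\omega\wedge dz_1\wedge\dots\wedge dz_m.\]
Up to a constant it is the residue of the standard volume form of $L_2\otimes\C$ along $(\mathcal{Z},\mathcal{Z})=0$. Hence $g^*\Omega=\det(g)\Omega$ for $g\in\Gamma_m$. Define a holomorphic function $K$ by
\[d\E_4\wedge d\E_6\wedge d\chi\wedge dQ_1\wedge\dots\wedge dQ_m=K\,\Omega.\]
It has weight
\[4+6+(6-m)+m(14-2m)+(m+2)=30+(2m-2)(6-m).\]
The group $\widetilde\Gamma_m$ acts on $K$ by $\det$ times the character of $\chi$. An element $g\in\mathcal{S}_m$ permutes the $Q_j$ and has $\det(g)=\sgn(g)$, so it fixes $K$. Thus $K\in\A^{0,0,1}$ by Lemma \ref{group}(b).

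For $u=1$, the function $z_1\cdots z_mK$ is a nonzero constant times the determinant with columns
\[(kG,\ q\partial_qG,\ \xi\partial_\xi G,\ z_1\partial_{z_1}G,\ \dots,\ z_m\partial_{z_m}G)^{\mathsf T},\qquad G=\E_4,\E_6,\chi,Q_1,\dots,Q_m,\]
where $k$ is the weight of $G$. The operators in this column preserve every monomial $\xi^tz^a$, acting only on its coefficient. This has two consequences.

First, the column of $\chi$ is divisible by $z_1$, and those of $Q_2,\dots,Q_m$ are divisible by $z_1^2$. Hence $z_1^{2m-2}$ divides $K$.

Second, if $\lt(G)=f\xi^tz^a$, then the column of $G$ is $(kf,q\partial_qf,tf,a_1f,\dots,a_mf)^{\mathsf T}\xi^tz^a$ plus terms with larger monomials. The matrix of these leading parts is block triangular. The forms $\E_4,\E_6$ contribute
\[4E_4\,q\partial_qE_6-6E_6\,q\partial_qE_4=-3456\,\eta^{24}.\]
The other block contributes the product of the leading terms of $\chi,Q_1,\dots,Q_m$ times the determinant of their exponent vectors $(t,a)$. These vectors are $w=(\frac12,1,\dots,1)$ and $2w-2\mathbf{e}_{j+1}$ for $1\le j\le m$, so they are linearly independent. Hence, for some $c\in\C^\times$,
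\[\lt(K)=c\,\eta^{24m+36}\xi^{m+1/2}(z_1\cdots z_m)^{2m-2}=c\,\lt(\chi)^{2m-2}\,\eta^{60}\xi^{3/2}.\]

Put $H=K/(c\chi^{2m-2})$. By the first consequence and Proposition \ref{divide},
\[K^2\in\A^{4m-4,0,0}=\chi^{4m-4}R.\]
So the meromorphic function $H$ has a holomorphic square, and is therefore holomorphic. It lies in $\A^{0,0,1}$ and has the stated weight and leading term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{divide} with $B=\chi^\alpha\Delta^\beta H^\gamma$ turns \eqref{decomp} into
\begin{equation}\label{final}
\A(\Gamma_m')=\bigoplus_{\alpha,\beta,\gamma\in\{0,1\}}\chi^\alpha\Delta^\beta H^\gamma R,
\end{equation}
with $\beta=0$ if $m=1$. Also $R\subseteq\A(\Gamma_m)\subseteq\A^{0,0,0}=R$. Finally, consider a sum $\sum_np_n(\E_4,\E_6)\prod_j\Psi_j^{n_j}$ with polynomials $p_n\ne0$. Since $E_4$ and $E_6$ are algebraically independent, its terms are nonzero and have the distinct gap vectors $2n$. They cannot cancel, so the generators of $R$ are algebraically independent.
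\end{proof}

By \eqref{final}, the relations among the generators are generated by those expressing $H^2$ and, for $m\ge2$, $\Delta^2$ as elements of $R$. For $m=1$ we have reproved Igusa's theorem.

\begin{remark}\label{compare}
The theorem holds for the generators exactly as they are chosen in \cite{Wo}.
\begin{enumerate}[(a)]
\item By \eqref{final}, each of $\chi,\Delta,H$ is, up to a scalar, the only form of its weight in $\A(\Gamma_m')$ which changes sign under $s,\rho,\iota$, respectively. In \cite{Wo} the form $\chi_{6-m}$ is odd in $z_m$, and the forms $\Delta_{10},\Delta_{18},\Delta_{24}$ are alternating under $\mathcal{S}_m$. The form $H_{30}$ is defined there as a quasi-pullback of $\Phi_{12}$, with character $\det$ on $\widetilde\Gamma_m$, divided by $\chi_{6-m}$. So it changes sign under $\iota$. These forms are therefore nonzero multiples of ours.
\item Of $\E_k$ and $F_k$ the proof uses only that they are $\Gamma_m$-invariant and have the leading terms of Proposition \ref{gens}, up to nonzero constants. For $\E_k$ this means a nonzero constant term, which the lifts in \cite{Wo} have by the computation in Example \ref{eis}. The form $F_{12-2n}$ of \cite{Wo} is the lift of a symmetric Jacobi form whose pullback to $z_1=\dots=z_{m-n}=0$ is a nonzero multiple of $\eta^{24}\prod_{j>m-n}\theta(\tau,z_j)^2$. This forces the required leading term.
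\end{enumerate}
\end{remark}

\begin{thebibliography}{WW}
\bibitem[Ao]{Ao} H.~Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. 40 (2000), 581--588.
\bibitem[AI]{AI} H.~Aoki and T.~Ibukiyama, \emph{Simple graded rings of Siegel modular forms, differential operators and Borcherds products}, Internat. J. Math. 16 (2005), 249--279.
\bibitem[CK]{CK} Y.~Choie and H.~Kim, \emph{Differential operators and Jacobi forms of several variables}, J. Number Theory 82 (2000), 140--163.
\bibitem[CG]{CG} F.~Cl\'ery and V.~Gritsenko, \emph{Modular forms of orthogonal type and Jacobi theta-series}, Abh. Math. Semin. Univ. Hambg. 83 (2013), 187--217. Numbering as in arXiv:1106.4733.
\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, \emph{The Theory of Jacobi Forms}, Progress in Mathematics 55, Birkh\"auser, 1985.
\bibitem[G]{G} V.~Gritsenko, \emph{Modular forms and moduli spaces of abelian and K3 surfaces}, St. Petersburg Math. J. 6 (1995), 1179--1208.
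\bibitem[G1]{G1} V.~Gritsenko, \emph{Reflective modular forms in algebraic geometry}, arXiv:1005.3753.
\bibitem[Ig]{Ig} J.~Igusa, \emph{On Siegel modular forms of genus two}, I and II, Amer. J. Math. 84 (1962), 175--200, and 86 (1964), 392--412.
\bibitem[Wa]{Wa} H.~Wang, \emph{The classification of free algebras of orthogonal modular forms}, Compos. Math. 157 (2021), 2026--2045. Numbering as in arXiv:2006.02291.
\bibitem[WW]{WW} H.~Wang and B.~Williams, \emph{On some free algebras of orthogonal modular forms}, Adv. Math. 373 (2020), 107332. arXiv:2003.05374.
\bibitem[Wi]{Wi} K.~Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. 82 (1992), 293--354.
\bibitem[Wo]{Wo} M.~Woitalla, \emph{Modular forms for the $A_1$-tower}, Abh. Math. Semin. Univ. Hambg. 88 (2018), 297--316. Numbering as in arXiv:1706.05936.
\end{thebibliography}

\end{document}
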